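\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Zt}{\mathbb{Z}/2}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cBp}{\cB^\times}
\newcommand{\cBo}{\cB^\circ}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wnd}{wind}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}
\title{Theta characteristics and the Clifford covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eskin, Okounkov, and Pandharipande showed that the change in the
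quadratic form of a theta characteristic under a covering with odd
ramification is the obstruction to lifting a certain monodromy to the
Sergeev group. We give a short proof of their theorem. The lift is read
off from a single covering space whose fibers are Clifford groups, so no
decomposition of the base is needed. As an application, we obtain a
direct proof of the character formula for the signed number of coverings
of a curve of any genus.
\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

\subsubsection{}

Consider a branched covering
$$
f:\cC\to\cB
$$
of compact Riemann surfaces which has degree $d$ and all of whose
ramification indices are odd. The base $\cB$ is connected of genus $g$,
while $\cC$ may have several components. Fix a theta characteristic $L$
on $\cB$ and a meromorphic $1$-form $\omega$ with divisor $2L$. By the
assumption on the ramification, the divisor of $f^*\omega$ is divisible
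by $2$. Its half is a theta characteristic on $\cC$, denoted by $f^*L$.

\subsubsection{}

On any compact Riemann surface $X$, we identify $H_1(X,\Zt)$ with
$H^1(X,\Zt)$. A class $\gamma$ can then also be viewed as an unramified
double cover, or as a line bundle with trivial square. For a theta
characteristic $L$ on $X$, put
$$
p(L)=h^0(L) \bmod 2\,,\qquad q_L(\gamma)=p(L\otimes\gamma)+p(L)\,.
$$
It is classical \cite{ACGH,At,Mum} that
\begin{equation}\label{arf}
\begin{gathered}
q_L(\gamma+\gamma')=q_L(\gamma)+q_L(\gamma')+\gamma\cdot\gamma'\,,\\
\sum_\gamma(-1)^{q_L(\gamma)}=(-1)^{p(L)}\,2^{g(X)}\,,
\end{gathered}
\end{equation}
where $g(X)$ is the sum of the genera of the components of $X$. To find
the parity of $f^*L$, it is therefore enough to know $q_L$ and the
differences
$$
\Delta_f(\gamma)=q_{f^*L}(\gamma)-q_L(f_*\gamma)\,,\qquad
\gamma\in H_1(\cC,\Zt)\,.
$$
The main theorem of \cite{EOP}, which is Theorem \ref{t1} below, expresses
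$\Delta_f(\gamma)$ in terms of monodromy. Our purpose is to give a
simpler proof of it.

\subsection{The winding number formula}

The proof of Theorem \ref{t1} uses one fact about theta characteristics,
which is also the starting point of \cite{EOP}. Let $(\omega)=2L$ on $X$,
and let $\Gamma$ be a finite collection of oriented immersed circles
missing the zeros and poles of $\omega$. Write $\#\Gamma$ for the number
of circles, and $2\pi\wnd(\Gamma)$ for the total change along $\Gamma$ of
the argument of $\omega$ evaluated on the tangent vector. If $\Gamma$ is
\emph{embedded} and represents $\gamma$, then
\begin{equation}\label{JT}
q_L(\gamma)=\wnd(\Gamma)+\#\Gamma \pmod 2\,.
\end{equation}
This is the formula of Johnson \cite{Jo} and Thurston \cite{ACGH}; see
also \cite{KZ}.

\subsection{The Sergeev group}

\subsubsection{}\label{sact}

For a finite set $I$, the Clifford group $\Cliff(I)$ has a central
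generator $\epsilon$, generators $\xi_i$ for $i\in I$, and relations
$$
\epsilon^2=\xi_i^2=1\,,\qquad (\xi_i\,\xi_j)^2=\epsilon\quad (i\ne j)\,.
$$
Its order is $2^{|I|+1}$, and bijections of sets induce isomorphisms of
Clifford groups. We write $\Cliff(d)$ when $I=\{1,\dots,d\}$. The
\emph{Sergeev group} and its quotient by $\epsilon$ are
$$
\sC(d)=\sS(d)\ltimes\Cliff(d)\,,\qquad \sB(d)=\sS(d)\ltimes(\Zt)^d\,.
$$
In both groups, the elements of the symmetric group $\sS(d)$ are called
\emph{pure permutations}.

The group $\sB(d)$ acts faithfully on $\{1,\dots,d\}\times\Zt$. Pure
permutations act on the first factor, and $\xi_i$ exchanges the two
points $(i,0)$ and $(i,1)$.

We will regard $\sC(d)$ as a permutation group too. It acts on the
\emph{set} $\Cliff(d)$, with $\Cliff(d)$ acting by left multiplication
and $\sS(d)$ by automorphisms. This action is faithful, because the map
$c\mapsto a\,s(c)$ determines $a$ as the image of $1$, and then
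determines $s$.

\subsubsection{}

\begin{Lemma}\label{lodd}
Suppose that $h\in\sB(d)$ is conjugate to a pure permutation of odd
order. Then $h$ has exactly one preimage of odd order in $\sC(d)$. This
is also its only preimage which is conjugate to a pure permutation.
\end{Lemma}

\begin{proof}
Let $m$ be the order of $h$. As $m$ is odd, the $m$-th powers of the two
preimages are $1$ and $\epsilon$, which proves the first claim. Lifting
the conjugating element, we find a preimage conjugate to a pure
permutation. Any such preimage has order $m$, since $\sS(d)$ injects into
$\sB(d)$.
\end{proof}

This preimage is called the \emph{canonical lift} of $h$.

\subsubsection{}

Let $r_1,\dots,r_n\in\cB$ be distinct points that include all branch
points of $f$. Let $\cBp$ be their complement, and choose a base point
$b_0\in\cBp$. Loops are composed from right to left.

Given $\gamma\in H_1(\cC,\Zt)$, let $\cC_\gamma\to\cC$ be the
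corresponding double cover and let $f_\gamma:\cC_\gamma\to\cB$ be its
composition with $f$. Label $f^{-1}(b_0)$ by $\{1,\dots,d\}$ and,
compatibly, $f_\gamma^{-1}(b_0)$ by $\{1,\dots,d\}\times\Zt$. The
monodromy of $f_\gamma$ becomes a homomorphism
$$
\psi:\pi_1(\cBp)\to\sB(d)\,,
$$
whose conjugacy class does not depend on the labels.

The cover $\cC_\gamma\to\cC$ is trivial over the preimage of a small disc
centered at $r_j$. Hence, if $\delta$ is a loop around $r_j$, then
$\psi(\delta)$ satisfies the hypothesis of Lemma \ref{lodd}. A
\emph{canonical lift} of $\psi$ is a homomorphism $\pi_1(\cBp)\to\sC(d)$
which reduces to $\psi$ and takes every such $\delta$ to the canonical
lift of $\psi(\delta)$. Put $\Lift(f_\gamma)=0$ if there is one, and
$\Lift(f_\gamma)=1$ if there is none.

\begin{Theorem}[Eskin, Okounkov, and Pandharipande]\label{t1}
For every class $\gamma\in H_1(\cC,\Zt)$,
$$
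\Delta_f(\gamma)=\Lift(f_\gamma)\,.
$$
\end{Theorem}

\subsubsection{}

The proof in \cite{EOP} decomposes $\cBp$ into tubes and pairs of pants,
chosen so that a curve representing $f_*\gamma$ is in a normal form on
each piece. It assigns an element of $\sC(d)$ to every boundary circle.
The pair of pants, four kinds of tubes, and the gluings are then compared
one by one with the group law.

Two ideas of that proof are kept here: crossing the curve on the $i$-th
sheet is recorded by $\xi_i$, and a double point costs a factor
$\epsilon$. Our observation is that the first rule is the path lifting
rule of a covering space, defined away from the double points. The
recorded element is thus automatically multiplicative and invariant under
homotopy. The decomposition, the normal forms, and the case analysis are
no longer needed, and what remains is to go once around a double point.
Modulo $\epsilon$, our covering is the familiar $2^d$-sheeted covering of
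Donagi's polygonal construction \cite{Do}.

\subsubsection{}

Earlier, Serre \cite{Se} had related the parity of $f^*L$ to a lifting
problem for a double cover of the symmetric group, by way of the second
Stiefel--Whitney class of a direct image bundle. See \cite{EKV,Hi,Sel}
for later work on such classes. The use of odd order to single out a lift
is borrowed from Serre, but none of the results of these papers is used
below.

\subsection{Enumeration of coverings}

\subsubsection{}\label{sSer}

Define a homomorphism $a\mapsto|a|$ from $\sC(d)$ to $\Zt$ by
$|\xi_i|=1$ and $|s|=0$ for $s\in\sS(d)$. It factors through $\sB(d)$ and
gives a grading of the algebra
$$
\sA=\C[\sC(d)]\big/(\epsilon+1)\,,\qquad D=\dim\sA=2^d\,d!\,.
$$
By a theorem of Sergeev \cite{S}, see also \cite{Joz}, the algebra $\sA$
is a direct sum of graded two-sided ideals $\sA_\lambda$ indexed by the
strict partitions of $d$, that is, the partitions $\lambda$ with distinct
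parts. Their structure depends on the number of parts $\ell(\lambda)$.
\begin{itemize}
\item If $\ell(\lambda)$ is even, $\sA_\lambda\cong\Mat_m(\C)$ is the
algebra of all endomorphisms of a $\Zt$-graded vector space.
\item If $\ell(\lambda)$ is odd,
$\sA_\lambda\cong\Mat_m(\C)\oplus\Mat_m(\C)\,J$, where $\Mat_m(\C)$ is
even and $J$ is an odd central element with $J^2=1$.
\end{itemize}
In both cases $m$ depends on $\lambda$. We put
$D_\lambda=\dim\sA_\lambda$.

For a partition $\mu$ of $d$ into odd parts, let $K_\mu\in\sA$ be the sum
of the $\sC(d)$-conjugates of a pure permutation of cycle type $\mu$.
Being even and central, $K_\mu$ acts on $\sA_\lambda$ by a scalar, the
central character $\fb_\mu(\lambda)$.

\subsubsection{}

\begin{Theorem}\label{t2}
Let $\mu^{(1)},\dots,\mu^{(n)}$ be partitions of $d$ into odd parts. Then
$$
\sum_f\frac{(-1)^{p(f^*L)}}{|\Aut f|}
=2^{\chi(\cC)/2}\sum_{\lambda}(-1)^{p(L)\,\ell(\lambda)}
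\left(\frac{D^2}{D_\lambda}\right)^{g-1}
\prod_{j=1}^n\fb_{\mu^{(j)}}(\lambda)\,.
$$
Here $f$ runs over the isomorphism classes of degree $d$ coverings of
$\cB$ with profile $\mu^{(j)}$ over $r_j$ and no other branching,
$\lambda$ runs over the strict partitions of $d$, and
$\chi(\cC)=d(2-2g)-\sum_j\bigl(d-\ell(\mu^{(j)})\bigr)$.
\end{Theorem}

For $g=1$ and $L=0$ we have $p(L)=1$, and this is the degree $d$ part of
Theorem 2 of \cite{EOP}. That paper goes on to deduce the quasimodularity
of the generating series, a step to which we have nothing to add.

The formula for arbitrary $g$ and $L$ is due to Gunningham \cite{Gu}, who
obtained it by constructing a fully extended spin topological field
theory. Lee \cite{Lee} reproved it using the gluing theorem of \cite{LP}.
In Section \ref{s3} we deduce it from Theorem \ref{t1} by multiplying
matrix units. That calculation is in the spirit of the spin state sums of
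\cite{BT,GK,NR}, and its unramified version for a general finite group is
stated in \cite{IT}.

\section{Proof of Theorem \ref{t1}}

\subsection{}

Represent $\gamma$ by a union $\Gamma\subset\cC$ of disjoint embedded
oriented circles whose image misses $b_0$, the points $r_j$, and the
zeros and poles of $\omega$. After a small perturbation of $\Gamma$, the
only multiple points of the immersion $f|_\Gamma$ are transverse double
points $y_1,\dots,y_N\in\cB$. We will show that both sides of the theorem
equal $N$ modulo $2$.

Smooth each double point of $f(\Gamma)$ in the way that respects the
orientation. One smoothing changes the number of circles by $\pm1$. It
preserves the homology class, and it preserves the winding number because
the two new arcs turn through opposite angles. The winding number of
$f(\Gamma)$ with respect to $\omega$ is that of $\Gamma$ with respect to
$f^*\omega$. So \eqref{JT}, applied to $\Gamma$ and to the smoothed
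curve, gives
\begin{equation}\label{DN}
\Delta_f(\gamma)=N \pmod 2\,.
\end{equation}

\subsection{}

By Poincar\'e duality, $\cC_\gamma$ is obtained by cutting $\cC\times\Zt$
along $\Gamma$ and regluing the two sides with the sheets exchanged. We
imitate this on the base, with Clifford groups in place of $\Zt$.

Let $\cBo=\cBp\setminus\{y_1,\dots,y_N\}$. The sets
$$
\Cliff\bigl(f^{-1}(b)\bigr)\,,\qquad b\in\cBo\,,
$$
form a covering space of $\cBo$, because the sets $f^{-1}(b)$ do. The
curve $W=f(\Gamma)\cap\cBo$ is a properly embedded submanifold of $\cBo$,
and over each $b\in W$ there is exactly one point $x\in\Gamma$. Cut the
covering along $W$, and reglue the two sides over $b$ by
$$
c\ \longleftrightarrow\ \xi_x\,c\,.
$$
This rule is locally constant along $W$. Since $\xi_x^2=1$, it is
symmetric in the two sides. The result is therefore a covering space
$\cK\to\cBo$, which we call the \emph{Clifford covering}. Multiplication
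by the central element $\epsilon$ is a deck transformation of $\cK$.

\subsection{}

The fiber of $\cK$ over $b_0$ is $\Cliff(d)$. Let $\nu$ be a loop in
$\cBo$ based at $b_0$ and transverse to $W$, and carry the labels of the
points of $f^{-1}(b_0)$ along $\nu$. Whenever $\nu$ crosses $W$, one of
the labeled points crosses $\Gamma$. Let $i_1,\dots,i_k$ be the labels
that occur, in order, and let $s\in\sS(d)$ be the monodromy of $f$ along
$\nu$. By construction, the monodromy of $\cK$ along $\nu$ is
$c\mapsto s(\xi_{i_k}\cdots\xi_{i_1}c)$. This is the action of the
element
\begin{equation}\label{rho}
\rho(\nu)=s\,\xi_{i_k}\cdots\xi_{i_1}\in\sC(d)\,.
\end{equation}
As $\sC(d)$ acts faithfully, the monodromy of $\cK$ is a homomorphism
$$
\rho:\pi_1(\cBo)\to\sC(d)\,.
$$
It has three properties.
\begin{itemize}
\item[(a)] \emph{The image of $\rho(\nu)$ in $\sB(d)$ is $\psi(\nu)$.}
Indeed, a lift of $\nu$ to $\cC_\gamma$ that starts at $(i,t)$ ends over
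$s(i)$, and its coordinate $t$ changes once for each occurrence of $i$
among $i_1,\dots,i_k$.

\item[(b)] \emph{If $\delta$ is a loop around a point $r_j$, then
$\rho(\delta)$ has odd order.} A small circle about $r_j$ misses $W$. It
thus acts on the fiber of $\cK$ through the permutation of the sheets of
$f$, whose cycles have odd lengths.

\item[(c)] \emph{If $\eta$ is a loop around a double point, then
$\rho(\eta)=\epsilon$.} Since $\Gamma$ is embedded, the two branches at
the double point come from different sheets $i\ne j$. A small circle
meets them alternately, twice each, and so acts by the deck
transformation $(\xi_i\,\xi_j)^2=\epsilon$.
\end{itemize}

\subsection{}

Take a standard presentation of $\pi_1(\cBo)$, with the single relation
$$
\prod_{i=1}^g[\alpha_i,\beta_i]\ \prod_{j=1}^n\delta_j\
\prod_{l=1}^N\eta_l=1\,,
$$
where $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$, the loop
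$\delta_j$ goes around $r_j$, and $\eta_l$ goes around $y_l$. Omitting
the $\eta_l$ gives a presentation of $\pi_1(\cBp)$. By (c),
\begin{equation}\label{rel}
\prod_i\bigl[\rho(\alpha_i),\rho(\beta_i)\bigr]\ \prod_j\rho(\delta_j)
=\epsilon^N\,.
\end{equation}
By (a), (b), and Lemma \ref{lodd}, the element $\rho(\delta_j)$ is the
canonical lift of $\psi(\delta_j)$.

If $N$ is even, the values of $\rho$ on $\alpha_i,\beta_i,\delta_j$
satisfy the relation of $\pi_1(\cBp)$, and so define a canonical lift of
$\psi$. Conversely, any canonical lift agrees with $\rho$ on the
$\delta_j$. On the $\alpha_i$ and $\beta_i$ it agrees with $\rho$ up to
central factors, which do not affect commutators. Its existence therefore
forces $\epsilon^N=1$. Hence
$$
\Lift(f_\gamma)=N\pmod 2\,,
$$
and Theorem \ref{t1} follows from \eqref{DN}. \qed

\section{Proof of Theorem \ref{t2}}\label{s3}

\subsection{}

As in \cite{EOP}, we begin by summing over double covers. Let $\Psi$ be
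the set of homomorphisms $\psi:\pi_1(\cBp)\to\sB(d)$ such that each
$\psi(\delta_j)$ is conjugate to a pure permutation of type $\mu^{(j)}$.
This condition says that the underlying degree $d$ covering $f$ has
profile $\mu^{(j)}$ over $r_j$, and that the double cover of $\cC$
defined by $\psi$ is unramified. Thus $\psi$ determines a pair
$(f,\gamma)$.

A covering $f$ comes from $d!/|\Aut f|$ homomorphisms to $\sS(d)$. Fix
one of them, and let $\kappa$ be the number of components of $\cC$. The
cover $\cC_\gamma$ has $2^d$ trivializations over $f^{-1}(b_0)$, and its
$2^\kappa$ automorphisms over $\cC$ permute them freely. So each $\gamma$
comes from $2^{d-\kappa}$ lifts $\psi$ of the fixed homomorphism. Using
\eqref{arf} and $\kappa-g(\cC)=\chi(\cC)/2$, we obtain
\begin{equation}\label{count}
\sum_f\frac{(-1)^{p(f^*L)}}{|\Aut f|}
=\frac{2^{\chi(\cC)/2}}{D}\sum_{\psi\in\Psi}(-1)^{q_{f^*L}(\gamma)}\,.
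\end{equation}

\subsection{}

Write $a_i=\psi(\alpha_i)$ and $b_i=\psi(\beta_i)$ for $1\le i\le g$. By
\eqref{rho}, the degree $|\psi(\nu)|$ is the intersection number of $\nu$
with $f_*\gamma$. The classes $\alpha_i,\beta_i$ form a symplectic basis
of $H_1(\cB,\Zt)$, so \eqref{arf} gives
$$
q_L(f_*\gamma)=\sum_i q_i\bigl(|a_i|,|b_i|\bigr)\,,\qquad
q_i(x,y)=q_L(y\,\alpha_i+x\,\beta_i)\,,
$$
as well as
\begin{equation}\label{ei}
\prod_i e_i=(-1)^{p(L)}\,,\qquad
e_i=\frac12\sum_{x,y\in\Zt}(-1)^{q_i(x,y)}\,.
\end{equation}

For $a,b\in\sB(d)$, the commutator of any two lifts is a well-defined
element $[a,b]\in\sC(d)$. Set
$$
H_i=\frac1{D^2}\sum_{a,b\in\sB(d)}(-1)^{q_i(|a|,|b|)}\,[a,b]\ \in\sA\,.
$$
Let $\tr u$ be the trace of left multiplication by $u$ on $\sA$. Then
$\tr 1=D$, $\tr\epsilon=-D$, and $\tr$ vanishes on the rest of $\sC(d)$.
We claim that
\begin{equation}\label{trace}
\sum_{\psi\in\Psi}(-1)^{q_{f^*L}(\gamma)}
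=D^{2g-1}\,\tr\bigl(H_1\cdots H_g\,K_{\mu^{(1)}}\cdots
K_{\mu^{(n)}}\bigr)\,.
\end{equation}
Indeed, by Lemma \ref{lodd}, $K_\mu$ is the sum of the canonical lifts of
the elements of the corresponding conjugacy class of $\sB(d)$. When the
product is expanded, the terms with nonzero trace are those that satisfy
the relation of $\pi_1(\cBp)$ modulo $\epsilon$, so they are indexed by
$\Psi$. The term of $\psi$ contributes
$(-1)^{q_L(f_*\gamma)+\Lift(f_\gamma)}$ to the right-hand side. By
Theorem \ref{t1}, this equals $(-1)^{q_{f^*L}(\gamma)}$.

\subsection{}

\begin{Lemma}\label{lH}
The element $H_i$ acts on $\sA_\lambda$ as $1/D_\lambda$ if
$\ell(\lambda)$ is even, and as $e_i/D_\lambda$ if $\ell(\lambda)$ is
odd.
\end{Lemma}

\begin{proof}
Choose one lift of each element of $\sB(d)$. These lifts $u$ form a basis
of $\sA$, whose dual basis for the form $\tr(uv)$ is $u^\vee=u^{-1}/D$.
Thus
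$$
H_i=\sum_{u,v}(-1)^{q_i(|u|,|v|)}\,u\,v\,u^\vee v^\vee\,.
$$
The even and odd parts of $\sA$ are orthogonal, and
$\sum_{|u|=x}u\otimes u^\vee$ is the inverse of the form on the part of
degree $x$. Hence the same formula holds in every homogeneous basis. The
ideals $\sA_\lambda$ annihilate one another, so we may treat them
separately, using the matrix units $E_{kl}$ in the description of Section
\ref{sSer}. Note that
$$
E_{kl}\,E_{k'l'}\,E_{lk}\,E_{l'k'}=
\begin{cases}
E_{kk}\,,& k=l=k'=l'\,,\\
0\,,&\text{otherwise}\,.
\end{cases}
$$

If $\ell(\lambda)$ is even, the $E_{kl}$ form a homogeneous basis, with
$E_{kl}^\vee=E_{lk}/m$. The diagonal units are even and $q_i(0,0)=0$, so
$H_i$ acts as $1/m^2=1/D_\lambda$.

If $\ell(\lambda)$ is odd, take the basis $E_{kl}J^x$, $x\in\Zt$, whose
dual basis is $E_{lk}J^x/(2m)$. The powers of $J$ cancel, and $H_i$ acts
as
$$
\frac1{4m^2}\sum_{x,y}(-1)^{q_i(x,y)}=\frac{e_i}{2m^2}\,.
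$$
Since $D_\lambda=2m^2$ in this case, the lemma is proved.
\end{proof}

\subsection{}

By Lemma \ref{lH} and \eqref{ei}, the ideal $\sA_\lambda$ contributes
$$
(-1)^{p(L)\,\ell(\lambda)}\,D_\lambda^{1-g}\,
\prod_j\fb_{\mu^{(j)}}(\lambda)
$$
to the trace in \eqref{trace}. Substituting into \eqref{count} gives
Theorem \ref{t2}. \qed

\end{document}
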